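# Four-dimensional gradient Ricci solitons with half harmonic Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally the four-dimensional gradient Ricci solitons of neutral or Riemannian signature with $\delta W^-=0$. This extends the classification of Brozos-Vázquez and García-Río, which assumes $W^-=0$. In Riemannian signature we obtain that $\delta W^-=0$ implies $\delta W=0$, so a complete steady soliton with half harmonic Weyl tensor is Ricci-flat or the Bryant soliton. In neutral signature the implication fails.

## 1. Introduction

A gradient Ricci soliton satisfies $\mathrm{Ric}+\mathrm{Hess}f=\lambda g$ with $\lambda$ constant. Throughout, $M$ is an oriented four-manifold. The signs in $W^\pm$ are exchanged by reversing the orientation.

### Known results

In neutral signature, Brozos-Vázquez and García-Río [BG] classified the non-Einstein solitons with $W^-=0$.

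* Where $|\nabla f|^2\neq0$, they are conformally flat warped products.
* Where $\nabla f$ is null, they are deformed Riemannian extensions $2dx^i dp_i+(\Phi_{ij}-2p_k\Gamma_{ij}^k)dx^idx^j$ of an affine surface $(\Sigma,D)$. Here $f$ is a function on $\Sigma$ with $Ddf+2\mathrm{Ric}^D_{\rm sym}=0$.

The papers [BGV, BGGV] generalize the soliton equation but keep the hypothesis $W^-=0$. Bach-flat examples are constructed in [CGGV].

In Riemannian signature, Chen and Wang [CW] treated $W^-=0$, and Kim [K] gave the local classification for $\delta W=0$. The condition $\delta W^-=0$ is weaker than both. Under it, Wu, Wu and Wylie [WWW] classified complete shrinking solitons. Cao and Xie [CX] noted in 2026 that the steady case remained open. They settled it for asymptotically cylindrical solitons, and proved a similar result for expanders asymptotic to a non-flat Euclidean cone. Their method needs positive scalar curvature $\tau$ and $|W^-|/\tau\to0$ at infinity.

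### New results

We assume only $\delta W^-=0$. If $|\nabla f|^2<0$, replace $(g,\lambda)$ by $(-g,-\lambda)$. For $Q=Q(w,x)>0$ with $Q_{xx}=\kappa Q$, $\kappa$ constant, put
$$\gamma_\kappa[Q,\Phi]=-dx^2+Q^2\Big\{2\,dw\,dv+\Big((\kappa Q^2-Q_x^2)v^2+\frac{2Q_w}{Q}v+\frac{\Phi}{Q}\Big)dw^2\Big\}.$$

**Theorem 1.** *Let $(M,g,f)$ be a gradient Ricci soliton of neutral or Riemannian signature with $\delta W^-=0$ and $|\nabla f|^2>0$. Near each point of a dense open set, and up to adding a constant to $f$, it has one of the following forms. Here $c\ne0$ is a constant and $b\neq0,b_1,b_2$ are functions of $w$.*

**(I)** $g=dt^2+\varphi(t)^2\gamma$ *with $\gamma$ of constant curvature, and $f=f(t)$.*

**(II)** $g=dt^2\pm t^2ds^2+\gamma$ *with $\gamma$ a surface metric of constant curvature $\lambda\neq0$, and $f=\lambda t^2/2$.*

**(III)** $g=dt^2\pm t^{2/3}ds^2+t^{4/3}\gamma$ *with $\gamma$ flat, $f=\frac23\ln t$ and $\lambda=0$.*

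**(IV)** $g=dt^2+\gamma_0[Q,\Phi]$ *with $\Phi=b(2t-cx^2)+b_1+b_2x$, $f=ct$ and $\lambda=0$.*

**(V)** $g=dt^2+t^2\gamma_1[Q,\Phi]$ *with $\Phi=be^x(t^{-2}+\lambda x)+b_1e^x+b_2e^{-x}$, $f=\lambda t^2/2$ and $\lambda\ne0$.*

**(VI)** $g=dt^2-dx^2+2\,dw\,dv-4t\,dw\,dx+(2cxv+\Phi)dw^2$ *with $f=ct$, $\lambda=0$ and*
$$\Phi=-3t^2-4tx-x^2-ctx^2+\tfrac23cx^3+\tfrac1{12}c^2x^4+b(2t-cx^2)+b_1+b_2x .$$
*In this case $b$ may vanish.*

*The metrics (I) are conformally flat. Conversely, (II)–(VI) are solitons with $\delta W^-=0$ and $W^-\neq0$ for a suitable orientation. In (I)–(IV) one has $\delta W=0$, while in (V) and (VI) one has $\delta W^+\neq0$.*

**Theorem 2.** *Let $(M,g,f)$ be a neutral gradient Ricci soliton with $\delta W^-=0$ and $\nabla f$ null and nowhere zero. Then $\lambda=\tau=0$, and near each point of a dense open set one of the following holds.*

**(VII)** *$W^-=0$, and the soliton is one of the deformed Riemannian extensions of [BG].*

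**(VIII)** *$f=s$ and*
$$g=2\,ds\,dw+2\,dx\,dy+2(\beta w+\gamma y)\,ds\,dx+(\alpha w+F)\,ds^2 ,$$
*where the functions $\alpha,\beta,\gamma$ of $(s,x)$ and $F(s,x,y)$ satisfy*
$$2\beta_x=\beta^2,\qquad \alpha_x=\gamma_x+\beta_s-\beta(\gamma+1),\qquad 2F_{xy}+\beta F_y=2\gamma_s+\alpha(\gamma+1)-\gamma^2 .$$

**(IX)** *$f=s$, $y>0$ and*
$$y^2g=2\,ds\,dw+2\,dx\,dy+ay^2dx^2+2(2y+ky^2)\,ds\,dx+\big(-aw^2+(2ky+r+2\ln y)w+F\big)ds^2,$$
*where $a(s)$, $r(s)$, $k(s,x)$ are arbitrary and $F(s,x,y)$ satisfies*
$$ay^2F_{yy}-2F_{xy}+2F_x/y=r+2\ln y-2ky-4 .$$

*Conversely, all of these are steady solitons with $\delta W^-=0$ for a suitable orientation.*

Where $f$ is locally constant, $g$ is Einstein. So the two theorems describe every soliton with $\delta W^-=0$ on a dense open set. The families found in [BG] are (I) and (VII). Unlike (VII), the metrics (IX) with $a\ne0$ have no parallel null plane field (Section 6.4).

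**Corollary 3.** *A Riemannian gradient Ricci soliton with $\delta W^+=0$ or $\delta W^-=0$, complete or not, has $\delta W=0$. If it is complete and steady, it is Ricci-flat or the Bryant soliton up to scaling. If it is complete and expanding, it is Einstein, a quotient of $\mathbb R^2\times\mathbb H^2$, or locally conformally flat.*

The first step of Section 2, and the relation between $W^-$ and the Ricci tensor, are due to [WWW] in the Riemannian case. The division into cases by principal curvatures follows [K]. Section 5 uses the Kundt coordinates of general relativity. Section 6 uses a Goldberg–Sachs type argument and coordinates of the kind introduced in [PR].

### Conventions

We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $2\,dx\,dy=dx\otimes dy+dy\otimes dx$. The metric identifies vectors with 1-forms and symmetric tensors with endomorphisms. The trace-free part of $S$ is $S_0$.

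On a soliton, $d\tau=2\mathrm{Ric}(\nabla f)$, and the Cotton tensor is
$$C(X,Y)=-R(X,Y)\nabla f-\tfrac16\big(d\tau(X)Y-d\tau(Y)X\big).\tag{1}$$
The condition $\delta W^\pm=0$ says that $C$ vanishes on $\Lambda^\pm$.

It suffices to find a normal form somewhere in each nonempty open set, so we shrink the domain freely. Auxiliary letters are local to each case.

## 2. Structure equations for $|\nabla f|^2>0$

Let $\nu=\nabla f/|\nabla f|$ and $T=\nu^\perp$. The bundle $T$ has signature $(+++)$ or $(+--)$. In both cases the cross product given by $\langle X\times Y,Z\rangle=\mathrm{vol}(X,Y,Z)$ obeys the usual identities. Orient $T$ so that $\Lambda^-$ is spanned by the elements $\nu\wedge(X\times Y)+X\wedge Y$ with $X,Y\in T$.

Pairing $C(\nu,X\times Y)+C(X,Y)=0$ with $\nu$ gives $d\tau|_T=0$. So $\nu$ is an eigenvector of $\mathrm{Ric}$ and $\mathrm{Hess}f$, and $|\nabla f|$ is constant on the level sets. Locally,
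$$g=dt^2+g_t,\qquad \nu=\partial_t,\qquad f=f(t),\qquad u:=f'\neq0 .$$

Let $D$ be the induced connection on $T$, and let a prime denote differentiation along $\nu$. Define endomorphisms of $T$ by
$$KX=\nabla_X\nu,\qquad JX=R(X,\nu)\nu,\qquad B(X\times Y)=R(X,Y)\nu=(D_XK)Y-(D_YK)X .$$
Write $K=h+A$ with $\operatorname{tr}A=0$, and put $j=\frac13\operatorname{tr}J$. The map $B$ is trace-free by the first Bianchi identity. Its self-adjointness is equivalent to $\mathrm{Ric}(\nu,T)=0$.

By (1), $C(\nu,Z)=uJ_0Z$ and $C(X,Y)=-uB(X\times Y)$. Let $\mathrm{Ric}^t$ be the Ricci operator of $g_t$. The hypothesis, the soliton equation and the Gauss equation give
$$J=j+B,\qquad 3j=\lambda-u',\qquad \mathrm{Ric}^t=\lambda-uK-J+3hK-K^2 .\tag{2}$$
Conversely, (2) implies that $(dt^2+g_t,f(t))$ is a soliton with $\delta W^-=0$. It has $\delta W=0$ exactly when $B=0$.

Put $\sigma=\frac12\operatorname{tr}A^2$, $\delta=\det A$ and $k=\frac16\operatorname{tr}\mathrm{Ric}^t$. The Riccati equation $K'+K^2=-J$ and (2) give
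$$j=-h'-h^2-\tfrac23\sigma,\qquad 2k=\lambda-uh-j+2h^2-\tfrac23\sigma.\tag{3}$$
Since $u'+3hu=\Delta f=4\lambda-\tau$, the functions $h,j,\sigma,k$ depend only on $t$. Define $p(t)$ by
$$u'=u(2p-h).\tag{4}$$

**Lemma 4.** *$W^-$ vanishes exactly where $A$ does. Moreover,*
$$A'=-(2h+p)A+(A^2)_0,\qquad B=pA-2(A^2)_0,\tag{5}$$
$$\mathrm{Ric}^t=2k+(h-u-p)A+(A^2)_0,\tag{6}$$
$$2h'-p'=2p^2+hp-4h^2-2\sigma.\tag{7}$$

*Proof.* Identify $V\in T$ with the skew map $V\times$, and put $\mathcal G=3k-\mathrm{Ric}^t$. The curvature of $D$ is
$$R^D(X,Y)=-\mathcal G(X\times Y),\qquad R^D(\nu,X)=BX.\tag{8}$$
The second formula is the pair symmetry of $R$.

Consider the connection $\tilde D_X=D_X+KX\times$, $\tilde D_\nu=D_\nu$. Since $KX\times KY=(\operatorname{adj}K)(X\times Y)$, its curvature is
$$\tilde R(\nu,X)=(B+K'+K^2)X=-jX,\qquad \tilde R(X,Y)=-S(X\times Y),$$
where $S=\mathcal G-B-\operatorname{adj}K$. We have $\operatorname{adj}K=h^2-hA+A^2-\sigma$, so (2)–(4) give
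$$S=uA+j+e,\qquad e:=u(p-h).$$
The restriction of the curvature form of $g$ to $\Lambda^-$ is $J+(\mathcal G-\operatorname{adj}K)-2B=S+j$. Its trace-free part is $uA$, which proves the first claim.

Apply the Bianchi identity of $\tilde D$ to commuting fields $\nu,X,Y$. Using $KX\times Y+X\times KY=(2h-A)(X\times Y)$, we get
$$S'+(S-j)(2h-A)=0 .$$
Since $u'-e=up$, the trace-free part is the first equation of (5). The trace is $(j+e)'+2he=\frac23u\sigma$. This is (7), because $3(j+e)=\lambda+u(p-2h)$.

The trace-free Riccati equation $A'+2hA+(A^2)_0=-B$ now gives the formula for $B$, and (2) gives (6). ∎

From (5) and $A^3=\sigma A+\delta$ we get $\sigma'=-2(2h+p)\sigma+3\delta$. Hence **the eigenvalues of $A$ depend only on $t$**. We may assume that the Jordan type of $A$ is constant. If $A=0$, then $g$ is a warped product, and (6) gives (I).

For the other cases we need (8) in a frame. Take a frame of $T$ with constant inner products, and write $D_XE=\Gamma X\times E$ for its members $E$. Suppose the coefficients of $\Gamma\nu$ depend only on $t$. For frame vectors $X,Y$ we have $[X,Y]=\Gamma X\times Y-\Gamma Y\times X$, and (8) reads
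$$\Gamma'+\Gamma K=B\quad\text{on }T,\tag{9}$$
$$X\cdot\Gamma Y-Y\cdot\Gamma X-\Gamma[X,Y]+\Gamma X\times\Gamma Y=-\mathcal G(X\times Y).\tag{10}$$
Here $X\cdot$ differentiates the coefficients in the frame.

## 3. Three distinct eigenvalues do not occur

Suppose $A$ has distinct eigenvalues $a_1,a_2,a_3$, possibly complex. Take an oriented orthonormal eigenframe $e_i$ of $T\otimes\mathbb C$. By (5), $e_i'=0$ and $B$ is diagonal. Thus
$$0=\langle B(e_i\times e_l),e_i\rangle=(a_l-a_i)\langle D_{e_i}e_l,e_i\rangle ,$$
and so $\Gamma e_i=\gamma_ie_i$. By the definition of $B$, its eigenvalues are $B_1=(a_3-a_1)\gamma_2+(a_2-a_1)\gamma_3$ and cyclically.

Together with (5), this is a linear system of rank two for the $\gamma_i$. Its general solution is
$$\gamma_i=-\tfrac13p-\tfrac23a_i+q\,(3a_i^2-\sigma)$$
for a function $q$.

Equation (9) says $\gamma_i'+(h+a_i)\gamma_i=B_i$. Substitute (5) and reduce with $a_i^3=\sigma a_i+\delta$. Since the $a_i$ are distinct, we can compare the coefficients of $3a_i^2-\sigma$, $a_i$ and $1$:
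$$q'=(3h+2p)q-\tfrac29,\qquad 6q\sigma=p-h,\qquad 18q\delta=p'+hp+2\sigma.\tag{11}$$

The diagonal part of (10) gives $\mathrm{Ric}^t(e_1,e_1)=2\gamma_2\gamma_3$ and cyclically. Up to a term symmetric in the indices,
$$\gamma_2\gamma_3=\big(\tfrac49+qp-6q^2\sigma\big)a_1^2+\big(9q^2\delta-\tfrac23q\sigma-\tfrac29p\big)a_1 .$$
Comparing with (6) and using $6q\sigma=p-h$, we obtain
$$18qh=1,\qquad u=h-\tfrac59p+\tfrac43q\sigma-18q^2\delta.\tag{12}$$

So $h\ne0$, and (11) gives $h'=h(h-2p)$ and $\sigma=3h(p-h)$. By (4), $uh$ is a nonzero constant. By (3), $j=0$, so $\lambda=u'=u(2p-h)$. Hence $p/h$ is constant.

It follows in turn that $\sigma/h^2$ is constant, that $\delta/h^3$ is constant by (11), and that $u/h$ is constant by (12). Since $uh$ is constant, so are $h,p,\sigma,\delta$ and the $a_i$. Then (5) makes the three distinct numbers $a_i$ roots of $a^2-(2h+p)a-\frac23\sigma$. This is a contradiction.

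## 4. A double nonzero eigenvalue

Let $A$ have eigenvalues $-2a,a,a$ with $a\neq0$. Then
$$A=a(1-3\xi\otimes\xi)+N,$$
where $\xi$ is real or imaginary with $\langle\xi,\xi\rangle=1$. Either $N=0$, or $N=\pm\ell\otimes\ell$ with $\ell\perp\xi$ null.

Put $k_1=h-2a$, $k_2=h+a$ and $m=-\frac13(p+2a)$. By (5), $\xi'=0$, $B\xi=6ma\,\xi$, and $B=-3ma+(p-4a)N$ on $\xi^\perp$.

For $X\in T$ we have $(D_XA)\xi=-(A+2a)D_X\xi$. So $\langle B(\xi\times X),\xi\rangle=0$ gives $D_\xi\xi=0$. On $\xi^\perp$ put $LX=D_X\xi$ and $IX=\xi\times X$. The definition of $B$ gives
$$BI=D_\xi N+(3a+N)L.\tag{13}$$
Both $NI$ and $D_\xi N$ are multiples of $N$. Therefore $L+mI$ is a multiple of $N$. It follows that, on each level set,
$$\mathrm{Ric}^t(\xi,\xi)=-\operatorname{tr}(D_\xi L+L^2)=2m^2,\qquad \xi^\flat\wedge d\xi^\flat=-2m\,\mathrm{vol}.$$
Since $\mathcal L_\nu\xi^\flat=k_1\xi^\flat$, the second identity gives $m'=(k_1-2k_2)m$.

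Set $x=k_1-m$, $y=k_2+m$ and $z=u(y+2m)$. The equation for $m'$, equation (4) and the Riccati equation become
$$m'=m(x-2y+3m),\qquad u'=u(x-2y-3m),$$
$$x'=-(x+m)x-j,\qquad y'=-(y-m)y-j .$$
The $\xi\xi$ component of the last equation of (2) gives $j=\lambda-uk_1+2xy$. Combined with $3j=\lambda-u'$, this yields
$$\lambda=u(x+y+3m)-3xy,\qquad j=z-xy .$$
Differentiating, $0=\lambda'=2u\,[\,2xy+4m(x-y)-z\,]$. Hence
$$z=2xy+4m(x-y),\tag{14}$$
and therefore
$$x'=-x^2-xy-5mx+4my,\qquad y'=-y^2-xy-4mx+5my,\qquad z'=-3yz .$$

### Step 1: $m=0$

Differentiating (14) gives
$$P:=xy(2x-y)+4m(x^2-y^2)-4m^2(x-2y)=0 .$$
As a quadratic in $m$, $P$ has coprime coefficients. Its discriminant $16[(x^2+xy+y^2)^2-10x^2y^2]$ has four distinct linear factors. So $P$ is irreducible over $\mathbb C$.

Along our system, $P'$ is a homogeneous quartic in $(x,y,m)$, and it must also vanish. At the point $(0,2,1)$ we have
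$$P=0,\qquad (P_x,P_y,P_m)=(-8,-8,16),\qquad (x',y',m')=(8,6,-1),$$
so $P'=-128$ there. Thus $P$ does not divide $P'$, and the two have finitely many common zeros in the projective plane.

Suppose $m\neq0$ on an interval. Then $x/m$ and $y/m$ are constant. Equation (14) shows that $y+2m\neq0$, and then that $u/m$ is constant. But $(u/m)'=-6u\ne0$. Hence $m=0$.

Now (14) reads $y(u-2x)=0$. If $y=0$, then $x'=-x^2$ and $x\neq0$. If $u=2x$, comparing $u'$ with $x'$ gives $y=2x$. After translating, and if necessary reflecting, $t$, we are left with
$$(k_1,k_2,u)=\Big(\frac1t,\,0,\,\lambda t\Big),\ \lambda\neq0,\qquad\text{or}\qquad (k_1,k_2,u)=\Big(\frac1{3t},\frac2{3t},\frac2{3t}\Big),\ \lambda=0.\tag{15}$$

### Step 2: $N=0$

Suppose $N\ne0$. Then $\xi^\perp$ is Lorentzian and $\xi$ is imaginary. Since $L$ is a multiple of $N$, the form $\xi^\flat$ is closed on the level sets. Also $[\nu,\ell]$ and $[\xi,\ell]$ are multiples of $\ell$. Integrating the shape operators $k_2+N$ and $L$ of the surfaces tangent to $\xi^\perp$, we get
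$$g=dt^2-\varphi_1^2ds^2+\varphi_2^2(\gamma+2F\,dw^2),\qquad \varphi_i=\varphi_i(t),\quad\varphi_i'=k_i\varphi_i .$$
Here $\gamma$ is a fixed surface metric and $dw$ is null for it.

With $Z=dw\otimes\operatorname{grad}_\gamma w$, we have $N=F_tZ$, $L=\xi(F)Z$ and $ZI=\pm iZ$. Take the $Z$-components of (5), (13) and (6). For (6), use that $\mathrm{Ric}^t$ and $-D_\xi L-L^2$ have the same trace-free part on $\xi^\perp$. Since $p=-2a$, we obtain
$$F_{tt}=(4a-2h)F_t,\qquad F_{ts}+3aF_s=\pm6a\varphi_1F_t,\qquad F_{ss}=\varphi_1^2(h+4a-u)F_t .$$

In the first case of (15), $\varphi_1=t$ and $F=F_0+F_1/t$, with $F_0,F_1$ independent of $t$. The second equation gives $\partial_sF_0=0$ and $\partial_sF_1=\pm F_1$. The third then gives $\lambda F_1=0$.

In the second case, $\varphi_1=t^{1/3}$ and $F=F_0+F_1t^{1/3}$. The second equation reads
$$\tfrac23t^{-2/3}\partial_sF_1+\tfrac13t^{-1}\partial_sF_0=\pm\tfrac29t^{-4/3}F_1 .$$
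So $F_1=0$ in both cases, contradicting $N\neq0$.

Thus $N=L=0$, and $g=dt^2\pm\varphi_1^2ds^2+\varphi_2^2\gamma$. By (2), $\gamma$ has curvature $\lambda$ in the first case and $0$ in the second. These are (II) and (III). Conversely, both satisfy (2) with $B=0$.

## 5. Nilpotent $A$

**Lemma 5.** *If $\sigma=0$ and $p'=-hp$, then $p=h$, $h'=-h^2$, $j=0$, $\lambda=uh$ and $k=h^2$.*

*Proof.* By (7), $h'=p^2-2h^2$. So $j=h^2-p^2$ and $\lambda=3(h^2-p^2)+u(2p-h)$. Differentiating,
$$0=3(h-p)\,[\,u(h-p)-4h(h+p)\,].$$
Where $h\neq p$, the bracket vanishes, and differentiating it gives $(h+p)^2(h-p)=0$. Then $p=-h$, so $u(h-p)=0$, a contradiction. Hence $p=h$, and the rest follows from (3). ∎

### 5.1 The case $A^2=0$, $A\ne0$

Write $A=\pm\ell\otimes\ell$, and let $\gamma$ be the metric of one level set. Since $B=pA$ takes values in $\mathbb R\ell$, the definition of $B$ gives $D_X\ell\in\mathbb R\ell$ for $X\perp\ell$. So $\ell^\perp=\ker dw$ for a function $w$.

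Choose coordinates $(w,v,x)$ with $\operatorname{grad}w=\partial_v$. Then $\partial_v\gamma_{xx}=0$, so we can arrange $\gamma_{xx}=-1$. By (6), $0=\mathrm{Ric}^\gamma(\partial_v,\partial_x)=\frac12\partial_v^2\gamma_{wx}$. Hence an affine change of $v$, with coefficients depending on $(w,x)$, removes $\gamma_{wx}$:
$$\gamma=-dx^2+Q(w,x)^2(2\,dw\,dv+U\,dw^2).$$
The Ricci tensor of this metric is
$$-\frac{2Q_{xx}}Q\,dx^2+\Big(U_v-\frac{2Q_w}Q\Big)_xdx\,dw+\Big(\frac{U_{vv}}2+QQ_{xx}+Q_x^2\Big)(2\,dw\,dv+U\,dw^2)+\frac{(Q^2U_x)_x}2\,dw^2 .$$

By (6), it equals $2\kappa\gamma$ modulo $dw^2$, with $\kappa$ constant. Therefore $Q_{xx}=\kappa Q$ and
$$U=(\kappa Q^2-Q_x^2)v^2+\big(2Q_w/Q+r(w)\big)v+\Phi(w,x)/Q .$$
A new coordinate $\hat w(w)$ with $\hat w_{ww}=-r\hat w_w$ removes $r$. So $\gamma=\gamma_\kappa[Q,\Phi]$, and
$$\mathrm{Ric}^\gamma=2\kappa\gamma+\tfrac12Q(\Phi_{xx}-\kappa\Phi)\,dw^2.\tag{16}$$

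Modulo $dw^2$ we have $\mathrm{Hess}\,w=-2(Q_x/Q)\,dx\,dw$. So any tensor $S=Q\Psi\,dw^2$ satisfies
$$(D_XS)Y-(D_YS)X=Q\,(d\Psi\wedge dw)(X,Y)\,dw.\tag{17}$$
Also $dw(X\times Y)=\pm(dx\wedge dw)(X,Y)$. Write $A=Q\Psi\,dw^2$ on our level set. Then $B=pA$ says that $\Psi_v=0$ and $\Psi_x=\pm p\Psi$.

As an endomorphism, $A$ satisfies $\mathcal L_\nu A=A'=-(2h+p)A$. Integrating $\partial_tg_t=2g_t(K\cdot,\cdot)$ therefore gives
$$g_t=\varphi(t)^2\gamma_\kappa[Q,\Phi+\psi(t)\Psi],\qquad \varphi'=h\varphi .$$
Applying (17) on every level set gives $\Psi_x=\pm\varphi p\,\Psi$. So $\varphi p$ is constant, that is, $p'=-hp$, and Lemma 5 applies.

After normalizing $t$ and rescaling $\gamma$, the triple $(\varphi,\kappa,u)$ is $(1,0,c)$ with $\lambda=0$, or $(t,1,\lambda t)$. Rename $\Phi+\psi\Psi$ as $\Phi$, so that $A=\frac12\varphi^2Q\Phi_t\,dw^2$. Up to the sign of $x$, equations (5), (6), (16) and (17) give
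$$\Phi_{tt}=-3h\Phi_t,\qquad \Phi_{tx}=\varphi h\,\Phi_t,\qquad \Phi_{xx}-\kappa\Phi=-u\varphi^2\Phi_t .$$
The solutions with $\Phi_t\ne0$ are exactly (IV) and (V).

Conversely, these three equations give $J=hA$, $B=hA$ and $\mathrm{Ric}^t=2h^2-uA$, so (2) holds. We have $B=0$ in (IV) and $B\ne0$ in (V).

### 5.2 The case $A^3=0$, $A^2\neq0$

There is a frame $\ell,m,n$ whose only nonzero inner products are $\langle\ell,n\rangle=1$ and $\langle m,m\rangle=-1$, such that
$$A=\ell\otimes m+m\otimes\ell,\qquad m\times\ell=\ell,\quad m\times n=-n,\quad \ell\times n=-m .$$
Then $A^2=-\ell\otimes\ell$. Write $\Gamma X=\alpha(X)\ell+\beta(X)m+\theta(X)n$. We have
$$D_XA=\beta(X)A+\theta(X)(2m\otimes m+\ell\otimes n+n\otimes\ell)-2\alpha(X)\,\ell\otimes\ell .$$
Inserting this in the two equations (5) gives $\Gamma\nu=\frac12\ell-(2h+p)m$ and
$$\Gamma\ell=c_1\ell,\qquad \Gamma m=c_2m+y\ell,\qquad \Gamma n=c_3n+zm+r\ell,$$
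where the coefficient functions satisfy
$$2c_1+c_3=c_2+2c_3=-p,\qquad z=2y-2 .$$

The diagonal entries of (9) are $c_i'=-hc_i$. So $p'=-hp$, and Lemma 5 gives $p=h$. The entries just above the diagonal are
$$y'-2hy-\tfrac12(c_1+c_2)=-h,\qquad z'-2hz+\tfrac12(3c_2-c_3)=h .$$
Together with $z=2y-2$, they force $c_1=c_2=c_3=-h/3$.

Now use (10), with $\mathcal G=h^2+uA-A^2$. The pair $(m,\ell)$ gives $\ell(y)=\frac89h^2$. The $m$-component for the pair $(\ell,n)$ gives $\ell(z)=\frac89h^2$. Since $\ell(z)=2\ell(y)$, we get $h=0$.

So $\lambda=0$, $u=c$ is constant, and $z'=\ell(z)=0$. The $m$-component for the pair $(m,n)$ gives $m(z)=c$. Moreover $\nabla\ell=z\,\ell\otimes\ell$ on $M$, and $[\nu,\ell]=0$.

Thus $\ell^\flat=dw$ for some $w$. Use the coordinates $t$, $w$, $x=z/c$ and $v$, where $\ell(v)=1$ and $\nu(v)=0$. Then $\ell=\partial_v$, and $\partial_x\equiv m$ modulo $\ell$. Hence
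$$g_{xx}=-1,\qquad \partial_vg=2cx\,dw^2,\qquad \partial_tg_{wx}=-2 .$$
After adding a function of $(w,x)$ to $v$, the metric has the shape (VI) for some $\Phi(t,x,w)$.

For any metric of this shape, with the orientation above, direct computation gives
$$J=-\big(1+\tfrac12\Phi_{tt}\big)dw^2,\qquad B=-\big(cx+\tfrac12\Phi_{tx}\big)dw^2,$$
$$\mathrm{Ric}+\mathrm{Hess}(ct)=\tfrac12\big(\Phi_{xx}-\Phi_{tt}+c\Phi_t+8ct-4\big)dw^2 .$$
By (2) and (5), $J=B=2\,dw^2$. Hence
$$\Phi_{tt}=-6,\qquad \Phi_{tx}=-4-2cx,\qquad \Phi_{xx}=-2-8ct-c\Phi_t ,$$
which integrates to (VI). The same formulas prove the converse and show that $B\ne0$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 3.** In Riemannian signature $A$ is diagonalizable, so only (I)–(III) occur, and these have $B=0$. On the interior of $\{\nabla f=0\}$ the metric is Einstein. So $\delta W=0$ on a dense set, hence everywhere. For complete solitons with $\delta W=0$, the stated lists are [K, Theorems 1.2 and 1.3]. ∎

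## 6. Proof of Theorem 2

### 6.1 First reductions

Put $\ell=\nabla f$ and $H=\mathrm{Hess}f$. Then $H\ell=0$ and $d\tau=2\lambda\,df$. Choose a null frame $\ell,n,a,b$ whose only nonzero products are $\langle\ell,n\rangle=\langle a,b\rangle=1$. Label it so that $\Lambda^-$ is spanned by
$$\omega_0=\ell\wedge a,\qquad \omega_1=\ell\wedge n+a\wedge b,\qquad \omega_2=n\wedge b .$$

By (1), $0=\langle C(n,b),b\rangle=\frac12\mathrm{Ric}(b,b)$, so $H(b,b)=0$. Hence $|H|^2=2H(a,b)^2$. Bochner's formula gives
$$0=|H|^2+\mathrm{Ric}(\ell,\ell)+\ell(4\lambda-\tau)=|H|^2 .$$
Thus $H(a,b)=0$, so $\Delta f=0$ and $\tau=4\lambda$. Now $d\tau=2\lambda\,df$ forces $\lambda=\tau=0$. The hypothesis becomes
$$R(\omega)\ell=0\quad\text{for all }\omega\in\Lambda^-.\tag{18}$$

**Suppose $H(a,a)\neq0$.** By (18), $W^-\omega_0=0$. Since $W^-$ is self-adjoint and trace-free, $W^-\omega_1$ is a multiple of $\omega_0$.

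Put $\psi=H(a,\cdot)$. Then $\psi\wedge\omega_0\neq0$, and modulo $\omega_0$,
$$\nabla\omega_0\equiv-\psi\otimes\omega_1,\qquad \nabla\omega_1\equiv-2\psi\otimes\omega_2 .$$
The condition $\delta W^-=0$ says that $W^-$ is closed as a $\Lambda^-$-valued 2-form. So $0=d(W^-\omega_0)=-\psi\wedge W^-\omega_1$, which gives $W^-\omega_1=0$.

Then $W^-\omega_2$ is a multiple of $\omega_0$, and $0=d(W^-\omega_1)=-2\psi\wedge W^-\omega_2$. Therefore $W^-=0$. The metric is not Einstein, so [BG, Theorem 1] gives (VII).

### 6.2 Coordinates when $H(a,a)\equiv0$

Now $H=\vartheta\otimes df+df\otimes\vartheta$ for a 1-form $\vartheta$ with $\vartheta(\ell)=0$. For $X,Y\perp\ell$ we have $\nabla_X\ell=\vartheta(X)\ell$, and so $R(X,Y)\ell=d\vartheta(X,Y)\ell$. Consequently $d\vartheta(\ell,b)=\mathrm{Ric}(\ell,b)=0$.

The null plane field $\mathcal P=\operatorname{span}(\ell,b)$ is integrable, because $[\ell,b]$ is orthogonal to $\ell$ and $b$. So there is a function $\Omega>0$ with $d\ln\Omega=\vartheta$ on $\mathcal P$. The Hessian of $f$ for $\hat g=\Omega^2g$ annihilates $\mathcal P$, and hence $\mathcal P$ is $\hat g$-parallel.

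By Walker's theorem [W], there are coordinates with
$$\hat g=2\,dx^idp_i+Q_{ij}\,dx^idx^j,\qquad \mathcal P=\operatorname{span}(\partial^1,\partial^2),\qquad \partial^i=\partial/\partial p_i .$$
Cotangent lifts of coordinate changes preserve this form, so we may take $x^1=f$. Write
$$(x^1,x^2,p_1,p_2)=(s,x,w,y),\qquad (Q_{11},Q_{12},Q_{22})=(U,V,G).$$
The Christoffel symbols of $\hat g$ that can be nonzero are
$$\hat\Gamma^k_{ij}=-\tfrac12\partial^kQ_{ij},\qquad \hat\Gamma^{p_k}_{i\,p_j}=\tfrac12\partial^jQ_{ik},\qquad \hat\Gamma^{p_k}_{ij}=\tfrac12\big(\partial_iQ_{jk}+\partial_jQ_{ik}-\partial_kQ_{ij}+Q_{kl}\partial^lQ_{ij}\big).$$
They give $\widehat{\mathrm{Ric}}(\partial^i,\partial^j)=0$, $\ 2\widehat{\mathrm{Ric}}(\partial_i,\partial^j)=\partial^j\partial^kQ_{ik}$, and
$$\begin{aligned}2\widehat{\mathrm{Ric}}_{ij}={}&\partial_i\partial^kQ_{jk}+\partial_j\partial^kQ_{ik}-2\partial_k\partial^kQ_{ij}\\&+Q_{kl}\partial^k\partial^lQ_{ij}+\partial^kQ_{kl}\,\partial^lQ_{ij}-\partial^lQ_{ik}\,\partial^kQ_{jl}.\end{aligned}$$

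Both Ricci tensors vanish on $\mathcal P\times\mathcal P$, so the conformal change formula gives $\partial^i\partial^j\Omega=0$. Also $\Omega_w=0$, since $\ell$ is a multiple of $\partial_w$. So $\Omega=\Omega_0(s,x)+\Omega_1(s,x)y$.

If $\Omega_1\equiv0$, we could have chosen $\Omega=1$. If $\Omega_1\neq0$, replace $(\Omega,\hat g,p_i)$ by $(\Omega_1\Omega,\Omega_1^2\hat g,\Omega_1^2p_i)$, translate $y$, and change the signs of $x,y,\Omega$ if needed. Thus **$\Omega=1$ or $\Omega=y>0$**. Put $\eta=\Omega_y/\Omega$, which is $0$ or $1/y$.

### 6.3 The equations and their solution

For any metric $g=\Omega^{-2}\hat g$ of this form,
$$\mathrm{Hess}\,s=\tfrac12\partial_wQ_{ij}\,dx^idx^j+2\eta\,ds\,dy,\qquad \mathrm{Ric}=\widehat{\mathrm{Ric}}+2\eta\,\widehat{\mathrm{Hess}}\,y+\chi\hat g,$$
where $\chi=3\eta^2G-\eta(V_w+G_y)$. Since $H$ vanishes on $\ell^\perp\times\ell^\perp$, we have $G_w=0$.

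Further, $R(\partial^1,\partial^2)\partial_w=0$, and with $P^k_j=\frac12(\eta^2G\delta^k_j-\eta\,\partial^kQ_{j2})$,
$$R(\partial_i,\partial^k)\partial_w=-\big(\tfrac12\partial^k\partial_wQ_{ij}+\delta^1_iP^k_j+P^1_i\delta^k_j\big)\partial^j .$$
Modulo $\partial_w\wedge\partial_y$, the bundle $\Lambda^-$ is spanned by $\partial_s\wedge\partial_y$, $\partial_x\wedge\partial_w$ and $\partial_s\wedge\partial_w-\partial_x\wedge\partial_y$. So (18) is equivalent to
$$\begin{gathered}V_{ww}=0,\qquad U_{wy}=\eta V_y,\qquad V_{wy}=\eta(V_w+G_y)-2\eta^2G,\\ U_{ww}=V_{wy}+2\eta V_w-2\eta^2G.\end{gathered}\tag{19}$$

Let $E=\mathrm{Ric}+\mathrm{Hess}\,s$. Given (19), the equations $E(\partial_i,\partial^j)=0$ reduce to
$$G_{yy}-3\eta G_y+4\eta^2G=\eta V_w,\qquad V_{yy}-\eta V_y+2\eta=0.\tag{20}$$
The remaining components of $E$ are
$$\begin{aligned}
2E_{22}={}&2V_{wx}-2\eta G_x+G(G_{yy}-2\eta G_y+2\chi)+V_w(G_y-V_w),\\
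2E_{12}={}&(G_y-V_w-2\eta G)_s+(U_w-V_y)_x+2V(V_{wy}-\eta V_w+\chi)\\&+G(V_{yy}-2\eta V_y)+V_w(V_y+1),\\
2E_{11}={}&2(V_y-2\eta V)_s-2(U_y-\eta U)_x+U(U_{ww}+2\chi)+2V(U_{wy}-\eta U_w)\\&+GU_{yy}+U_y(G_y-V_w-2\eta G)+V_y(U_w-V_y)+U_w .
\end{aligned}$$

**Case $\eta=0$.** By (19) and (20),
$$G=cy+G_0,\qquad V=\beta w+\gamma y+V_0,\qquad U=\alpha w+F(s,x,y),$$
where all coefficients other than $F$ depend only on $(s,x)$. The cotangent lift of $x\mapsto X(s,x)$ with $2X_{xx}=-cX_x$ removes $c$. Adding functions of $(s,x)$ to $y$ and then to $w$ removes $G_0$ and $V_0$. The equations $E_{22}=E_{12}=E_{11}=0$ are then the three equations of (VIII).

**Case $\eta=1/y$.** The third equation of (19) says $(V_w/y)_y=(G/y^2)_y$. With the first equation of (20), this gives
$$G=cy+ay^2+ey^3,\qquad V_w=c+ey^2,$$
for functions $c,a,e$ of $(s,x)$.

Choose $X(s,x)$ with $2X_{xx}=cX_x$ and $X_x>0$. The coordinates $(s,\,X,\,X_x^2w-X_sX_xy,\,X_xy)$ preserve the form of $g$ and make $c=0$. The other equations of (19) and (20) then give
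$$V=(ew+k)y^2+2y+V_0,\qquad U=(ey-a)w^2+(2ky+r+2\ln y)w+F(s,x,y),$$
with $k,r,V_0$ functions of $(s,x)$. Adding a function of $(s,x)$ to $w$ removes $V_0$. Substitution gives
$$2E_{22}=-2a_xy,\qquad 2E_{12}=r_x-2a_xw-ey^2 .$$
So $e=a_x=r_x=0$, and then
$$2E_{11}=ay^2F_{yy}-2F_{xy}+2F_x/y-r-2\ln y+2ky+4 .$$
This is (IX).

Conversely, (VIII) and (IX) satisfy $E=0$ and (19). They are therefore steady solitons with null gradient satisfying (18), so $\delta W^-=0$ by (1). For (VII) the converse is in [BG]. ∎

### 6.4 Isotropic solitons that are not Walker

In (IX), $\vartheta=dy/y+\frac14U_w\,ds$, so $|\vartheta|^2=-ay^2$. Hence $\mathrm{Ric}^2=-ay^2\,\ell\otimes\ell$ and $\mathrm{Ric}^3=0$.

Let $a\neq0$. A parallel null plane field would be $\mathrm{Ric}$-invariant, and so annihilated by $\mathrm{Ric}^2$. It would then be orthogonal to $\ell$, and therefore contain $\ell$. It would also contain $\nabla_n\ell=\vartheta(n)\ell+\vartheta$, which is not null. So no such plane field exists.

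An explicit example, with $a=1$, $k=0$ and $r=2$, is
$$g=y^{-2}\Big\{2\,ds\,dw+2\,dx\,dy+y^2dx^2+4y\,ds\,dx+\big(2w-(w-\ln y)^2\big)ds^2\Big\},\qquad f=s .$$
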